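\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\title{Fr\"oberg's conjecture over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fr\"oberg's conjecture predicts the Hilbert series of an ideal generated by generic forms. Over a finite field there are no generic forms, and it is not clear that the predicted series is attained at all. We prove that the theorem of Hochster and Laksov on linear syzygies holds over every field, which answers a question of Fr\"oberg and Lundqvist. We then show that the entire predicted series is attained over every field once the number of forms of least degree exceeds an explicit bound depending only on the number of variables. For forms of equal degree in this range, we relate the probability of attaining it to the zeta function of projective space. In three variables we show that six forms of least degree suffice, and that all coefficients can be taken to be $0$ or $1$. In these cases this extends Anick's theorem to finite fields.
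\end{abstract}

\maketitle

\section{Introduction}

Let $S=k[x_1,\dots,x_n]$ be a polynomial ring over a field. Fr\"oberg \cite{Fr} conjectured that the quotient of $S$ by generic forms of degrees $d_1,\dots,d_r$ has Hilbert series
\begin{equation}\label{eq:series}
\left[\frac{\prod_{i=1}^r(1-t^{d_i})}{(1-t)^n}\right]_+,
\end{equation}
where the bracket deletes the first term with a non-positive coefficient and all later terms. This is known for $n\le2$ by \cite{Fr}, for $n=3$ by Anick \cite{An}, and for $r=n+1$ in characteristic zero by Stanley \cite{St}. For forms of a common degree $d$, Hochster and Laksov \cite{HL} verified the coefficient in degree $d+1$. Further cases are due to Aubry \cite{Au}, Migliore and Mir\'o-Roig \cite{MM} and Nenashev \cite{Ne}, and the coefficient in degree $d+2$ was recently established for $d>2$ by Boij, Dannetun and Lundqvist \cite{BDL}.

A theorem about generic forms provides a non-empty Zariski open set of good coefficients. Over a fixed finite field such a set may have no rational point. The usual estimates guarantee one only if the field is large compared with the degrees of the determinants involved, and these grow with the degrees of the forms. Fr\"oberg and Lundqvist \cite[Section 7]{FL} nevertheless expect that \eqref{eq:series} is attained over every field. They note that this is known for $n\le 2$, and they ask two questions. Does the Hochster--Laksov theorem hold over a finite field? Does Anick's theorem hold over a finite field?

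Our first main result, Theorem \ref{thm:HL}, gives a positive answer to the first question, for every field and any number of variables and forms. We choose all forms but one at random and count the linear functionals which vanish on the ideal they generate. By Proposition \ref{prop:criterion} it is enough to control the functionals whose catalecticant has a kernel. The last form is chosen separately, which is needed for square matrices over $\F_2$.

Our second main result, Theorem \ref{thm:many}, concerns forms of arbitrary degrees $d_i\ge d$. It says that over every field the prediction is attained up to degree $d+d/C$, where $C$ depends only on $n$. It follows that the whole series \eqref{eq:series} is attained if sufficiently many forms have the least degree (Corollary \ref{cor:many}). The main step is a bound for the number of functionals of given catalecticant rank which is uniform in the size of the field. The same bound yields Theorem \ref{thm:density}, a density statement modelled on Poonen's Bertini theorem \cite{Po}.

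For the second question we use a combinatorial method. Theorem \ref{thm:three} shows that in three variables the series \eqref{eq:series} is attained over every field, by forms with coefficients $0$ and $1$, if at least six forms have the least degree. For forms of equal degree we obtain a positive answer for every $r\neq5$. This is only a partial answer to the second question. In particular, we do not settle the case of five ternary forms of the same degree.

Several ideas come from earlier work. Estimating the size of the degenerate loci goes back to \cite{HL,Au}, and catalecticant rank loci are studied in \cite{IK}. The recovery of a functional from its values on a few monomials in Lemma \ref{lem:count} is a variant of the recursion behind the algorithms of Sakata \cite{Sa} and of Feng and Rao \cite{FR}. Lemma \ref{lem:chains} combines a special case of Alon's Combinatorial Nullstellensatz \cite{Al} with the idea, due to Fan and Losonczy \cite{FaL} (see also \cite{AFKL}), of certifying a determinant by a matching whose term cannot cancel.

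\subsection{Structure of this paper}
Section \ref{sec:pre} fixes the notation and contains the existence criterion. Section \ref{sec:linear} is devoted to the Hochster--Laksov theorem. In Section \ref{sec:many} we count degenerate functionals and deduce Theorems \ref{thm:many} and \ref{thm:density}. Section \ref{sec:three} treats ternary forms.

\section{Preliminaries}\label{sec:pre}

Throughout, $k$ is a field and $S=k[x_1,\dots,x_n]$. We put $N_j=\dim S_j$, so that $N_j=\binom{n-1+j}{n-1}$ for $j\ge0$ and $N_j=0$ for $j<0$.

\subsection{Multiplication maps}
Given forms $f_1,\dots,f_r$ of degrees $d_1,\dots,d_r\ge d\ge1$, we consider the maps and the numbers
\[
\Phi_j\colon\bigoplus_{i=1}^rS_{j-d_i}\to S_j,\quad (a_i)\mapsto\sum_i a_if_i,
\qquad\qquad c_j=N_j-\sum_{i=1}^rN_{j-d_i}.
\]
For $j<2d$, the number $c_j$ is the coefficient of $t^j$ in the series inside the bracket in \eqref{eq:series}.

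\begin{lemma}\label{lem:rank}
Let $D<2d$. If $\Phi_D$ is injective, then the Hilbert series of $S/(f_1,\dots,f_r)$ agrees with \eqref{eq:series} up to degree $D$. If $\Phi_{D-1}$ is injective and $\Phi_D$ is surjective, then it is equal to \eqref{eq:series}.
\end{lemma}

\begin{proof}
Multiplication by a variable shows that injectivity of $\Phi_j$ implies injectivity of $\Phi_{j-1}$. If $\Phi_j$ is injective, the quotient has dimension $c_j$ in degree $j$. If $\Phi_j$ is surjective, then $c_j\le0$ and the quotient vanishes from degree $j$ on. Both claims follow.
\end{proof}

\begin{remark}\label{rem:finite}
Injectivity and surjectivity of $\Phi_j$ are preserved by field extensions. They are also preserved if we lift forms from $\F_p$ to $\Z$ and pass to characteristic zero. Hence it suffices to prove the existence statements of Sections \ref{sec:linear} and \ref{sec:many} for finite fields.
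\end{remark}

\subsection{Catalecticants}
Let $\varphi\in S_D^*$ be a non-zero linear functional. Its annihilator $\varphi^\perp$ is the homogeneous ideal with
\[
\varphi^\perp_j=\{a\in S_j\mid \varphi(aS_{D-j})=0\}.
\]
We write $h_\varphi$ for the Hilbert function of $S/\varphi^\perp$. For $0\le j\le D$, the number $h_\varphi(j)$ is the rank of the catalecticant pairing $S_j\times S_{D-j}\to k$, $(a,f)\mapsto\varphi(af)$. In particular $h_\varphi(j)=h_\varphi(D-j)\ge1$.

\begin{definition}
Let $0\le e\le D$. A non-zero functional $\varphi\in S_D^*$ is \emph{$e$-degenerate} if $\varphi^\perp_e\ne0$, and \emph{$e$-nondegenerate} otherwise.
\end{definition}

If $\varphi$ is $e$-nondegenerate, then $\varphi^\perp_j=0$ for all $j\le e$. We fix a monomial order and call a monomial \emph{standard} for $\varphi$ if it does not lie in the initial ideal of $\varphi^\perp$. There are $h_\varphi(j)$ standard monomials of degree $j$, and every divisor of a standard monomial is standard. The following consequence is well known.

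\begin{lemma}\label{lem:ratio}
The ratio $h_\varphi(j)/N_j$ is non-increasing in $j$.
\end{lemma}

\begin{proof}
For a monomial $u$ of degree $j$, give the pair $(u,ux_l)$ a weight equal to the exponent of $x_l$ in $ux_l$. The pairs with a given first entry have total weight $j+n$, and those with a given second entry have total weight $j+1$. Summing over the pairs whose second entry is standard gives $(j+1)h_\varphi(j+1)\le(j+n)h_\varphi(j)$. Since $(j+1)N_{j+1}=(j+n)N_j$, the claim follows.
\end{proof}

\subsection{Random forms}
Let $k=\F_q$. Random forms are always chosen independently and uniformly. If $U\subset S_j$ is a subspace and $f\in S_{D-j}$ is random, then
\begin{equation}\label{eq:prob}
\operatorname{Prob}\bigl(\varphi(Uf)=0\bigr)=q^{-\dim U/(U\cap\varphi^\perp)}.
\end{equation}
For $U=S_j$ this probability is $q^{-h_\varphi(j)}$.

\begin{proposition}\label{prop:criterion}
Let $k=\F_q$ and $D-e\le d_1,\dots,d_{s+1}\le D$. Let $U\subset S_{D-d_{s+1}}$ be a subspace of dimension
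\[
c=N_D-\sum_{i=1}^sN_{D-d_i}\ge1 .
\]
For random forms $f_1,\dots,f_s$ of degrees $d_1,\dots,d_s$, let $W\subset S_D^*$ be the space of functionals vanishing on $(f_1,\dots,f_s)_D$. Suppose that $W$ contains an $e$-degenerate functional with probability at most $1/3$. Then there are forms $f_i\in S_{d_i}$ with
\[
S_D=S_{D-d_1}f_1\oplus\dots\oplus S_{D-d_s}f_s\oplus Uf_{s+1}.
\]
\end{proposition}

\begin{proof}
We always have $\dim W\ge c$. By \eqref{eq:prob}, an $e$-nondegenerate functional lies in $W$ with probability $q^{c-N_D}$. So the expected number of such functionals in $W$ is less than $q^c$. Suppose that $\dim W>c$ whenever $W$ contains no $e$-degenerate functional. Then this expectation is at least $\frac23(q^{c+1}-1)\ge q^c$, a contradiction. We may therefore fix $f_1,\dots,f_s$ such that $\dim W=c$ and all non-zero elements of $W$ are $e$-nondegenerate.

Now choose $f_{s+1}$ at random. Each of the $q^c-1$ non-zero elements of $W$ vanishes on $Uf_{s+1}$ with probability $q^{-c}$. Hence for some $f_{s+1}$ none of them does. The subspaces in the statement then span $S_D$, and their sum is direct by a dimension count.
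\end{proof}

\section{Linear syzygies}\label{sec:linear}

We now apply Proposition \ref{prop:criterion} with $e=1$ and prove our first main result.

\begin{theorem}\label{thm:HL}
Let $k$ be any field, $n\ge1$, $d\ge2$ and $r\le N_d$. Then there are linearly independent forms $f_1,\dots,f_r\in S_d$ such that
\[
\dim\,(f_1,\dots,f_r)_{d+1}=\min(rn,N_{d+1}).
\]
\end{theorem}

Put $s=\lceil N_{d+1}/n\rceil-1$. We call a sequence $f_1,\dots,f_{s+1}\in S_d$ \emph{good} if the $sn$ products $x_lf_i$ with $i\le s$ are linearly independent and $(f_1,\dots,f_{s+1})_{d+1}=S_{d+1}$. The first lemma produces good sequences outside a few small cases.

\begin{lemma}\label{lem:large}
Let $k=\F_q$, $n\ge3$ and $d\ge2$, and assume that $(n,d)$ is not one of $(3,2)$, $(3,3)$, $(4,2)$, $(5,2)$. Then a good sequence exists.
\end{lemma}

\begin{proof}
We check the hypothesis of Proposition \ref{prop:criterion} for $D=d+1$, $e=1$ and any subspace $U\subset S_1$ of dimension $N_{d+1}-sn$. Let $\varphi$ satisfy $h_\varphi(1)=\kappa$ with $1\le\kappa\le n-1$. Then $\varphi$ factors through the quotient of $S$ by the $n-\kappa$ independent linear forms in $\varphi^\perp$. In degree $d+1$ this quotient has dimension $b_\kappa=\binom{\kappa+d}{d+1}$. Counting functionals up to scalars, we find that the probability to be estimated is at most
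\[
\Sigma(q)=\sum_{\kappa=1}^{n-1}\binom n\kappa_q\,\frac{q^{b_\kappa}-1}{q-1}\,q^{-s\kappa},
\]
where $\binom n\kappa_q$ is the Gaussian binomial coefficient.

Put $g_\kappa=s\kappa-b_\kappa-\kappa(n-\kappa)$. We will see below that all $g_\kappa$ are positive. Then $\Sigma(q)$ is a polynomial in $q^{-1}$ with non-negative coefficients, so that $\Sigma(q)\le\Sigma(2)$. We have $\binom n1_2=\binom n{n-1}_2<2^n$ and $b_1=1$. In general,
\[
\binom n\kappa_2\le2^{\kappa(n-\kappa)}\prod_{i\ge1}(1-2^{-i})^{-1}<\tfrac72\cdot2^{\kappa(n-\kappa)}.
\]
This gives
\begin{equation}\label{eq:sigma}
\Sigma(q)\le2^{-g_1}+\frac72\sum_{\kappa=2}^{n-2}2^{-g_\kappa}+2^{1-g_{n-1}}.
\end{equation}

For $(n,d)=(6,2)$ we have $s=9$ and $(g_\kappa)=(3,6,8,8,5)$. For $(n,d)=(7,2)$ we have $s=11$ and $(g_\kappa)=(4,8,11,12,10,4)$. In both cases the right hand side of \eqref{eq:sigma} is less than $0.28$.

For the other cases put $\beta_\kappa=b_\kappa/\kappa=\binom{\kappa+d}{d}/(d+1)$. Since $s\ge\beta_n-1$, we have
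\[
g_1\ge\frac1n\binom{n+d}{n-1}-n-1,\qquad
g_{n-1}\ge(n-1)\left(\frac1{d+1}\binom{n+d-1}{n}-2\right).
\]
Both bounds increase with $d$. As the $g_\kappa$ are integers, we obtain the following estimates.
\[
\begin{array}{l|c|c}
 & g_1\ge & g_{n-1}\ge\\ \hline
n=3,\ d\ge4 & 3 & 4\\
4\le n\le7,\ d\ge3 & n & 6\\
n\ge8,\ d\ge2 & n-2 & 7
\end{array}
\]
The sequence $g_\kappa/\kappa=s-n+\kappa-\beta_\kappa$ is concave, and it is positive at $\kappa=n-1$. For $1\le\kappa\le n-2$ this implies
\[
g_\kappa\ge\frac{\kappa(n-1-\kappa)}{n-2}\,g_1\ge g_1 .
\]
So all $g_\kappa$ are positive, and \eqref{eq:sigma} gives
\[
\Sigma(q)\le\bigl(1+\tfrac72(n-3)\bigr)2^{-g_1}+2^{1-g_{n-1}}.
\]
In the three rows of the table this is at most $\frac14$, $\frac5{16}$ and $\frac{39}{128}$, respectively. Each of these numbers is less than $\frac13$.
\end{proof}

\begin{lemma}\label{lem:small}
A good sequence exists over every field if $n\le2$ or if $(n,d)$ is one of $(3,2)$, $(3,3)$, $(4,2)$, $(5,2)$.
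\end{lemma}

\begin{proof}
The case $n=1$ is trivial. For $n=2$ take the monomials $x^{d-2i}y^{2i}$ with $0\le2i\le d$, followed by $y^d$ if $d$ is odd. For $(n,d)=(3,2)$ take $x^2,y^2,z^2,xy$.

In the other three cases $N_{d+1}=(s+1)n$, so we only need to check that the ideal contains $S_{d+1}$. For $(3,3)$ take
\[
x^3,\quad y^3,\quad z^3,\quad xyz,\quad x^2y+y^2z+z^2x .
\]
Modulo the four monomials, the only quartic monomials left are $x^2z^2$, $x^2y^2$ and $y^2z^2$. They are the products of the last form with $x$, $y$ and $z$. For $(4,2)$ take $x^2,y^2,z^2,w^2,xy+zw$. Modulo the squares, the products of the last form with the variables are the four squarefree cubic monomials.

For $(5,2)$ we use the variables $x,y,z,w,v$ and take
\[
x^2,\quad y^2,\quad z^2,\quad w^2,\quad f=v^2+xw,\quad g=xv+zw,\quad h=yv+xz .
\]
Modulo the four squares there are fifteen cubic monomials, and we have
\begin{align*}
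xg&=xzw, & zg&=xzv, & wg&=xwv,\\
xh&=xyv, & yh&=xyz, & zh&=yzv,\\
xf&=xv^2, & wf&=wv^2, & zf&=zv^2+xzw,\\
vf&=v^3+xwv, & yg&=yzw+xyv, & wh&=ywv+xzw,\\
vh&=yv^2+xzv, & yf&=xyw+yv^2, & vg&=zwv+xv^2 .
\end{align*}
Reading row by row, each product contains exactly one monomial which has not occurred before. Hence these fifteen products form a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HL}]
By Lemmas \ref{lem:large} and \ref{lem:small} and Remark \ref{rem:finite}, there is a good sequence $f_1,\dots,f_{s+1}$ over $k$. If $r\le s$, we take its first $r$ members. If $r\ge s+1$, we take a basis of any $r$-dimensional subspace of $S_d$ which contains the sequence.
\end{proof}

\section{Ideals with many generators}\label{sec:many}

We now pass from linear multipliers to multipliers whose degree is proportional to $d$. In this section $n\ge2$, and we put
\[
C=(2n)^{2n}.
\]

\begin{theorem}\label{thm:many}
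Let $k$ be any field and $d_1,\dots,d_r\ge d\ge1$. Then there are forms $f_i\in S_{d_i}$ such that the Hilbert series of $S/(f_1,\dots,f_r)$ agrees with \eqref{eq:series} in all degrees up to $d+d/C$.
\end{theorem}

\begin{corollary}\label{cor:many}
Let $k$ be any field, and assume that at least $(2n)^{2n^2}$ of the positive integers $d_1,\dots,d_r$ are equal to their minimum $d$. Then there are forms $f_i\in S_{d_i}$ such that $S/(f_1,\dots,f_r)$ has Hilbert series \eqref{eq:series}.
\end{corollary}

\begin{proof}
For $e=\lfloor d/C\rfloor$ we have
\begin{equation}\label{eq:vanish}
\frac{N_{d+e}}{N_e}=\prod_{l=1}^{n-1}\Bigl(1+\frac d{e+l}\Bigr)\le(1+C)^{n-1}\le C^n=(2n)^{2n^2}.
\end{equation}
Hence $c_{d+e}\le0$. Both \eqref{eq:series} and the Hilbert series provided by Theorem \ref{thm:many} therefore vanish from degree $d+e$ on.
\end{proof}

In Lemma \ref{lem:large} we counted functionals by first choosing the subspace $\varphi^\perp_e$. For large $e$ there are far too many subspaces. We record a small part of the initial ideal instead.

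\begin{lemma}\label{lem:count}
Let $k=\F_q$, $e\ge1$ and $D\ge3ne$, and put $\lambda=2^nn^{n+1}(D/e)^{n-2}$. For every $\kappa\ge1$ there are at most $q^{\lambda\kappa}$ functionals $\varphi\in S_D^*$ which are $e$-degenerate and satisfy $h_\varphi(e)=\kappa$.
\end{lemma}

\begin{proof}
(1) Let $\varphi$ be such a functional. For $j=1,\dots,n$, let $O_j$ be the set of monomials $y$ of degree at most $e$, not involving $x_j$, such that $yx_j^e$ is standard. This set is closed under taking divisors. The map $y\mapsto yx_j^{e-\deg y}$ embeds it into the set of standard monomials of degree $e$, so $|O_j|\le\kappa$.

A set with these two properties is described by at most $1+(n-1)\kappa\le n\kappa$ bits. Indeed, we record whether it contains $1$. Then we record, for each of its elements in increasing order, which of the $n-1$ products of that element with a variable belong to the set. So there are at most $2^{n^2\kappa}$ possible tuples $O=(O_1,\dots,O_n)$. We fix one of them.

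(2) Put $p=\lfloor e/n\rfloor+1$. For a monomial $w=\prod x_i^{w_i}$ of degree $D$, put $u_i=\lfloor w_i/2\rfloor$ and $u=\prod x_i^{u_i}$. Let $\bar u_i\in\{0,\dots,p-1\}$ be the residue of $u_i$ modulo $p$. We call $w$ \emph{exceptional} if there are indices $j\ne l$ with
\[
u_l<e\qquad\text{and}\qquad y=\prod_{i\ne j}x_i^{\bar u_i}\in O_j .
\]
An exceptional monomial is determined by $j$, $l$ and $y$, together with the parities of the $w_i$ and the quotients $\lfloor u_i/p\rfloor$ for $i\ne j$. Since $p>e/n$, the quotient for $i=l$ takes at most $n$ values, and each of the other $n-2$ quotients takes at most $nD/e$ values. So the number of exceptional monomials is at most
\[
n^2\cdot\kappa\cdot2^{n-1}\cdot n\cdot(nD/e)^{n-2}=\lambda\kappa/2 .
\]

(3) Let $\varphi$ be $e$-degenerate with tuple $O$. We claim that $w$ is exceptional whenever $u$ is standard for $\varphi$. Since $\deg u\ge(D-n)/2\ge ne$, there is an index $j$ with $u_j\ge e$. The initial ideal of $\varphi^\perp$ contains a monomial of degree $e$, and this monomial does not divide $u$. Hence $u_l<e$ for some $l$, and necessarily $l\ne j$. The monomial $y$ defined in (2) has degree at most $(n-1)(p-1)\le e$, and $yx_j^e$ divides $u$. Therefore $y\in O_j$, which proves the claim.

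(4) Let $\varphi$ and $\psi$ be $e$-degenerate functionals with tuple $O$ which agree on all exceptional monomials. Suppose that $\varphi\ne\psi$, and let $w$ be the smallest monomial on which they differ. By (3) there are forms $a\in\varphi^\perp$ and $b\in\psi^\perp$, both with leading term $u$. The form $ab\cdot w/u^2$ has degree $D$ and leading term $w$. Both $\varphi$ and $\psi$ vanish on it, and they agree on all its other terms. Hence $\varphi(w)=\psi(w)$, a contradiction.

Thus each tuple arises from at most $q^{\lambda\kappa/2}$ functionals. Since $n^2\le\lambda/2$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:random}
Let $k=\F_q$, $e\ge1$, $D\ge Ce$ and $d_1,\dots,d_r\ge D-e$. Choose forms $f_i\in S_{d_i}$ at random, and let $W\subset S_D^*$ be the space of functionals vanishing on the image of $\Phi_D$.
\begin{enumerate}
\item If $c_D\le N_D/2$, then the expected number of $e$-degenerate $\varphi\in W$ with $h_\varphi(e)=\kappa$ is at most $2^{-8\kappa}$. In particular, the expected number of $e$-degenerate elements of $W$ is less than $0.01$.
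\item If $c_D\le0$, then $\Phi_D$ fails to be surjective with probability at most $q^{c_D}+0.01$.
\item If $c_D>0$, then $\Phi_D$ fails to be injective with probability at most $1.01\,q^{-c}$, where $c=\min(c_D,\lfloor N_D/2\rfloor)$.
\item If $c_D=0$, then $\Phi_D$ is bijective for some choice of the forms.
\end{enumerate}
\end{proposition}

\begin{proof}
Forms of degree greater than $D$ play no role, so we assume $d_i\le D$ for all $i$.

(1) Let $\lambda$ be as in Lemma \ref{lem:count}. Since $D/e\ge C\ge2^{n+2}n^{2n}$, we have
\begin{equation}\label{eq:ratio}
\frac{N_D}{N_e}=\prod_{l=1}^{n-1}\frac{D+l}{e+l}\ge\Bigl(\frac D{ne}\Bigr)^{n-1}\ge4\lambda .
\end{equation}
If $h_\varphi(e)=\kappa$, then Lemma \ref{lem:ratio} gives
\[
\sum_ih_\varphi(D-d_i)\ge\frac\kappa{N_e}\sum_iN_{D-d_i}\ge\frac{\kappa N_D}{2N_e}\ge2\lambda\kappa .
\]
By \eqref{eq:prob} and Lemma \ref{lem:count}, the expected number in question is at most $q^{-\lambda\kappa}\le2^{-8\kappa}$.

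(2) By \eqref{eq:prob}, the expected number of $e$-nondegenerate elements of $W$ is at most $q^{c_D}$. Together with (1) this bounds the probability that $W\ne0$.

(3) After adding random forms of degree $D$, we may assume that $c_D=c$. As in (2), the expected value of $q^{\dim W}$ is at most $1+0.01+q^c$. We always have $\dim W\ge c$. If $\Phi_D$ is not injective, then $q^{\dim W}-q^c\ge q^c$. The claim follows from Markov's inequality.

(4) By \eqref{eq:ratio} we have $N_{D-d_r}\le N_e\le N_D/2$. So (1) applies to $f_1,\dots,f_{r-1}$, and we conclude by Proposition \ref{prop:criterion} with $U=S_{D-d_r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Let $D_0=d+\lfloor d/C\rfloor$, and note that $D_0<2d$. If $c_j>0$ for all $j\le D_0$, we add $c_{D_0}$ auxiliary forms of degree $D_0$. In either case there is now a least $D\le D_0$ with $c_D\le0$.

We will find forms for which $\Phi_{D-1}$ is injective and $\Phi_D$ is surjective. If no auxiliary forms were added, the theorem then follows from Lemma \ref{lem:rank}. Otherwise $D=D_0$ and $\Phi_D$ is bijective. It stays injective when the auxiliary forms are removed, so Lemma \ref{lem:rank} applies again. By Remark \ref{rem:finite} we may assume $k=\F_q$.

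If $D=d$, we choose the forms of degree $d$ so that they span $S_d$. Otherwise put $e=D-d\ge1$. Then $D-1\ge d\ge Ce$, so Proposition \ref{prop:random} applies in both degrees $D-1$ and $D$. If $c_D=0$, we are done by part (4).

It remains to treat the case $c_{D-1}\ge1$ and $c_D\le-1$. For $j\ge0$ we have $N_j-N_{j-1}=(n-1)N_j/(j+n-1)\ge1$. Using $\sum_iN_{D-d_i}\ge N_D$, we obtain
\begin{align*}
c_{D-1}-c_D&\ge(n-1)N_D\Bigl(\frac1{e+n-1}-\frac1{D+n-1}\Bigr)\\
&=(N_D-N_{D-1})\frac d{e+n-1}\ \ge\ \frac Cn\ \ge\ 3 .
\end{align*}
So at least one of $c_{D-1}$ and $-c_D$ is at least $2$. By parts (2) and (3) of Proposition \ref{prop:random}, one of the two required properties fails with probability at most $1.01\,(\frac12+\frac14)+0.01<1$.
\end{proof}

The same estimates describe how often the predicted series occurs.

\begin{theorem}\label{thm:density}
Fix $q$, $n\ge2$ and $r\ge(2n)^{2n^2}$. Let $P_d$ be the probability that the quotient of $S$ by $r$ random forms of degree $d$ over $\F_q$ has Hilbert series \eqref{eq:series}. Let $D=D(d)$ be the least degree with $c_D\le0$. Then, as $d\to\infty$,
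\[
-q^{c_D}-2q^{-c_{D-1}}-o(1)\ \le\ P_d-\prod_{i=0}^{n-1}(1-q^{i-r})\ \le\ o(1).
\]
\end{theorem}

\begin{proof}
Put $e=D-d$. By \eqref{eq:vanish} we have $e\le d/C$, and $e\to\infty$ because $N_{d+e}\le rN_e$. Fix $B\ge1$. For large $d$, the restrictions of a random form to the closed points of $\PP^{n-1}$ of degree at most $B$ are independent and uniformly distributed. So the $r$ forms have no common zero of degree at most $B$ with probability
\[
Z_B=\prod_{\deg x\le B}(1-q^{-r\deg x}).
\]
As $B\to\infty$, this tends to $\zeta_{\PP^{n-1}}(r)^{-1}=\prod_{i=0}^{n-1}(1-q^{i-r})$. Since \eqref{eq:series} is a polynomial, we have $P_d\le Z_B$ for large $d$.

For the lower bound, let $W$ be as in Proposition \ref{prop:random}. Suppose that $W$ contains a non-zero $\varphi$ with $h_\varphi(e)=\kappa\le B\le e$. Macaulay's theorem \cite[Theorem 4.2.10]{BH} implies that a Hilbert function with $h(e)\le e$ is non-increasing from degree $e$ on. Since $h_\varphi(d)=h_\varphi(e)$, the function $h_\varphi$ is constant on $[e,d]$. In particular its growth from degree $e$ to degree $e+1$ is maximal. By Gotzmann's persistence theorem \cite[Theorem 4.3.3]{BH}, the quotient of $S$ by the ideal $J$ generated by $\varphi^\perp_e$ has dimension $\kappa$ in every degree $\ge e$. Hence $J$ defines a scheme of length $\kappa$, and $J_d=\varphi^\perp_d$ contains all the $f_i$. So the forms have a common zero of degree at most $B$.

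If there is no such zero and $W\ne0$, then $W$ contains either an $e$-nondegenerate functional or an $e$-degenerate one with $h_\varphi(e)>B$. These two events have probability at most $q^{c_D}$ and $2^{-B}$, respectively. Applying Proposition \ref{prop:random}(3) in degree $D-1$, we get
\[
P_d\ge Z_B-2^{-B}-q^{c_D}-2q^{-c_{D-1}}-o(1).
\]
Letting $B\to\infty$ finishes the proof.
\end{proof}

\section{Forms in three variables}\label{sec:three}

For $S=k[x,y,z]$, the bound in Corollary \ref{cor:many} can be lowered to six. We find a maximal minor of $\Phi_D$ which, as a polynomial in the coefficients of the forms, contains a squarefree monomial with coefficient $\pm1$.

\begin{theorem}\label{thm:three}
Let $k$ be any field and $n=3$. Assume either that $d_1=\dots=d_6\le d_7\le\dots\le d_r$, or that $r=4$ and $d_1=\dots=d_4$. Then there are forms $f_i\in S_{d_i}$ with coefficients in $\{0,1\}$ such that $S/(f_1,\dots,f_r)$ has Hilbert series \eqref{eq:series}.
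\end{theorem}

For $r\le3$ one can take powers of the variables. This gives the following consequence.

\begin{corollary}
Over every field, the series \eqref{eq:series} is attained by $r$ ternary forms of any common degree, provided that $r\ne5$.
\end{corollary}

We attach to the monomial $x^ay^{m-a}z^l$ the pair $(m,a)$, where $0\le a\le m$. A monomial of given degree is determined by its pair, and products correspond to sums of pairs. In this section, monomials of the same degree are compared by the lexicographic order of their pairs.

\begin{lemma}\label{lem:chains}
Suppose that for each $i$ we are given monomials $u_{i1}<\dots<u_{il_i}$ of degree $D-d_i$ and $v_{i1}<\dots<v_{il_i}$ of degree $d_i$. Assume that the products $u_{i\nu}v_{i\nu}$ run through the monomials of degree $D$ exactly once. Then there are forms $f_i\in S_{d_i}$ with coefficients in $\{0,1\}$ such that the $u_{i\nu}f_i$ are a basis of $S_D$.
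\end{lemma}

\begin{proof}
Put $f_i=\sum_\nu\xi_{i\nu}v_{i\nu}$ with indeterminates $\xi_{i\nu}$. Let $\Delta$ be the determinant of the forms $u_{i\nu}f_i$ in the monomial basis of $S_D$. It is homogeneous of degree $N_D$ in $N_D$ indeterminates.

The contributions to the coefficient of $\prod\xi_{i\nu}$ correspond to the tuples of permutations $(\sigma_i)$ for which the products $u_{i\nu}v_{i\sigma_i(\nu)}$ again run through all monomials of degree $D$. Consider the weight $\omega(m,a)=(D+1)m+a$. It is additive, and it is strictly increasing on the monomials of each degree $\le D$. Computing the sum of $\omega(w)^2$ over all monomials $w$ of degree $D$ in two ways gives
\[
\sum_{i,\nu}\omega(u_{i\nu})\,\omega(v_{i\sigma_i(\nu)})=\sum_{i,\nu}\omega(u_{i\nu})\,\omega(v_{i\nu}).
\]
By the rearrangement inequality for strictly increasing sequences, every $\sigma_i$ is the identity. So $\prod\xi_{i\nu}$ has coefficient $\pm1$. Every other monomial of $\Delta$ omits an indeterminate. Hence
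\[
\sum_{\xi\in\{0,1\}^{N_D}}(-1)^{\sum\xi_{i\nu}}\Delta(\xi)=\pm1,
\]
and one of the values $\Delta(\xi)$ is non-zero in $k$. The forms with $l_i=0$ may be chosen arbitrarily.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $d=d_1$. We construct monomials as in Lemma \ref{lem:chains}, for some $D<2d$, such that for each $i$ the $u_{i\nu}$ include all monomials of degree $D-d_i$ which are divisible by $z$. Then $\Phi_D$ is surjective and $\Phi_{D-1}$ is injective, and Lemma \ref{lem:rank} applies.

Suppose first that $r=4$. We take $D=2d-1$ and index the four forms by $\varepsilon\in\{0,1\}^2$. Write the exponent vector in $x,y$ of a monomial $w$ of degree $D$ as $2\alpha+\varepsilon$. Then $|\alpha|\le d-1$ and $|\alpha+\varepsilon|\le d$. So $w=uv$, where $u$ and $v$ have degrees $d-1$ and $d$ and exponent vectors $\alpha$ and $\alpha+\varepsilon$ in $x,y$. For fixed $\varepsilon$, the monomial $v$ increases strictly with $u$, and every $\alpha$ with $|\alpha|\le d-2$ occurs. This settles the case $r=4$.

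Now assume $d_1=\dots=d_6=d$, and let $D$ be the least degree with $c_D\le0$. Since $N_{2d-1}<6N_{d-1}$, we have $D<2d$.

(1) \emph{The list of multipliers.} For $d\le j\le D$ and $d_i\le j$, we define the \emph{slice} $(j,i)$ as the sequence of pairs $(m,0),\dots,(m,m)$ with $m=j-d_i$. We regard these pairs as monomials of degree $D-d_i$ belonging to the $i$-th form. The $j$-th \emph{round} is the concatenation of the slices $(j,i)$ in the order of increasing $i$. Concatenating the rounds $d,\dots,D$ gives a list of length $N_D-c_D$.

We keep the first $N_D$ entries of this list; these are the monomials $u_{i\nu}$. We cut them into consecutive \emph{blocks}, numbered $\tau=0,\dots,D$, where block $\tau$ has length $\tau+1$. For $j<D$, the rounds up to the $j$-th have total length $N_j-c_j<N_j$. Hence all monomials divisible by $z$ are kept, and
\begin{equation}\label{eq:upper}
\text{an entry of round $j$ lies in a block $\tau\le j$.}
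\end{equation}

The slices of round $j$ have length at most $\mu=j-d+1$. If $\mu\ge2$, then the first six forms alone contribute $3\mu(\mu-1)\ge\mu(2\mu-1)=N_{2\mu-2}$ entries to the earlier rounds. Therefore
\begin{equation}\label{eq:lower}
\text{a block which meets a slice of length $M\ge2$ has length at least $2M$.}
\end{equation}

(2) \emph{Positions inside a block.} Fix a block $\tau$, of length $L=\tau+1$. Its non-empty intersections with the slices are called \emph{pieces}. We write the positions $0,\dots,\tau$ in the order
\[
1,3,5,\dots,0,2,4,\dots
\]
and hand out consecutive segments of this sequence to the pieces, starting with the last piece of the block and ending with the first. Each piece receives as many positions as it has entries, and its entries are matched with these positions in increasing order. If the entry $u=(m,a)$ receives position $b$, we put
\[
v=(\tau-m,\,b-a),\qquad\text{so that $uv$ has the pair }(\tau,b).
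\]
Clearly every pair $(\tau,b)$ with $0\le b\le\tau\le D$ occurs exactly once.

No piece receives two adjacent positions. This is clear unless the piece receives the last $\alpha\ge1$ odd positions and the first $\beta\ge1$ even ones. In that case $\alpha+\beta\le\lfloor L/2\rfloor$ by \eqref{eq:lower}. So its smallest odd position $2(\lfloor L/2\rfloor-\alpha)+1$ exceeds its largest even position $2\beta-2$ by at least three.

(3) \emph{The pair $v$ defines a monomial of degree $d_i$.} By \eqref{eq:upper} we have $\tau-m\le d_i$. It remains to show that
\[
b\ge a\qquad\text{and}\qquad\tau-b\ge m-a .
\]
Let $M=m+1$ be the length of the slice containing $u$, and let $\ell$ be the length of the piece containing $u$. The first inequality is clear if the piece contains the first entry of the slice. The second is clear if it contains the last entry. By \eqref{eq:lower}, it contains at least one of the two.

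If the piece misses the first entry of the slice, then it is the first piece of the block, and it receives the last $\ell$ even positions. Its first entry has $a=M-\ell$ and $b=2(\lceil L/2\rceil-\ell)\ge M-\ell$. So $b\ge a$ holds for all its entries.

If the piece misses the last entry of the slice, then it is the last piece of the block, and it receives the first $\ell$ odd positions. Its last entry has $m-a=M-\ell$ and $\tau-b=L-2\ell\ge M-\ell$. So $\tau-b\ge m-a$ holds for all its entries.

(4) \emph{For fixed $i$, the monomial $v$ increases strictly with $u$.} Consider two consecutive entries of one slice. If they lie in the same block, then $b-a$ increases by (2). If they lie in different blocks, then $\tau-m$ increases.

It remains to compare the last entry of the slice $(j,i)$ with the first entry of the slice $(j+1,i)$. Suppose that they are the $p$-th and the $p'$-th entry of the list and lie in the blocks $\tau$ and $\tau'$. It suffices to show that $\tau'\ge\tau+2$.

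Let $R$ be the length of round $j$ and $\mu=j-d+1$, so that $R\ge6\mu$. Let $M\le\mu$ be the length of the slice $(j,i)$. Then $p'-p=R-M+i$. A form whose slice in round $j$ has length $M'$ contributes $M'(M'-1)/2\le M'(\mu-1)/2$ entries to the earlier rounds. Hence $p\le R(\mu-1)/2+i\mu$. We also have $p-1\ge\tau(\tau+1)/2$, that is, $(2\tau+1)^2\le8p-7$.

Assume that $\tau'\le\tau+1$. Then $p'-p\le2\tau+2$, and we obtain
\[
(R-\mu+i-1)^2\le(2\tau+1)^2\le4R\mu+8(i-1)\mu-(4R-8\mu+7).
\]
On the other hand, $R\ge6\mu$ implies $(R-\mu)^2\ge4R\mu$ and $2(R-\mu)\ge8\mu$. So the left hand side is at least $4R\mu+8(i-1)\mu$, a contradiction. Hence the hypotheses of Lemma \ref{lem:chains} are satisfied, and the theorem follows.
\end{proof}

\begin{remark}
For five forms of the same degree we have $R=5\mu$, and the inequality $(R-\mu)^2\ge4R\mu$ in step (4) fails. This is why the construction does not cover that case.
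\end{remark}

\end{document}
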